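\documentclass[11pt]{article}
\usepackage[a4paper, margin = 2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\let\epsilon=\varepsilon

\begin{document}

\title{\bf Horofunctions and the Denjoy--Wolff theorem for\\ convex domains and Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic self-map, without fixed points, of an arbitrary bounded convex domain $D\subset\CC^N$. We show that there is a point $\zeta\in\partial D$ such that every accumulation point of every orbit lies on a complex line through $\zeta$ that misses $D$. In particular, the iterates converge whenever $D$ is strictly $\CC$-linearly convex, with no assumption of smoothness. For bounded symmetric domains we then ask whether the orbits must accumulate in a single face, as Herv\'e proved for the bidisc in 1954. We show that this is so if and only if the domain is the product of a Euclidean ball or a Lie ball with a polydisc. The classification leaves open only three irreducible domains, of dimensions $6$, $6$ and $10$, and their products with polydiscs.
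\end{abstract}

\tableofcontents

\section{Introduction}

The Denjoy--Wolff theorem states that the iterates of a holomorphic self-map of the unit disc $\DD$ without fixed points converge to a point of the circle. Its extension to several variables has a long history, in which horofunctions of invariant distances have been the main tool. If $D\subset\CC^N$ is a bounded convex domain and $f\colon D\to D$ is holomorphic without fixed points, then every subsequential limit of the iterates $f^k$ takes its values in $\partial D$ \cite[Theorem 2.4.20]{Ab}. The union of the images of these limit maps is the \emph{target set} $T(f)$, and the problem is to locate it.

The target set is a single point if $D$ is a Euclidean ball \cite{He2}, a strongly convex domain \cite{Ab}, or any strictly convex domain \cite{Bu,AR}. In general it can be larger, even when $\partial D$ is smooth and contains no analytic discs \cite{BO1}. It lies in one complex tangent hyperplane if $\partial D$ is of class $C^2$ \cite{AR} or $C^{1,\alpha}$ \cite{Zi}. For arbitrary convex domains the known results \cite{AR,BO2} locate $T(f)$ in terms of horospheres or of the visibility of geodesics, which are hard to read off from the shape of $D$.

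The most studied nonsmooth examples are the Hermitian symmetric spaces of noncompact type, realised as bounded symmetric domains. Herv\'e \cite{He1} proved that for the bidisc $T(f)$ always lies in a single proper face of $\ol D$. Let us say that a domain for which this holds has \emph{Herv\'e's property}. Chu and Rigby \cite{CR} proposed it as the natural form of the Denjoy--Wolff theorem for all bounded symmetric domains. Chu \cite{Ch} obtained its conclusion under a hypothesis on the limit points of an orbit, and records the general question as open since Herv\'e's paper. The case of the polydisc is Conjecture 5.1 of Bracci and \"Okten \cite{BO2}, who also ask about general products. The horofunctions of bounded symmetric domains for the Carath\'eodory distance were determined by Chu, Cueto-Avellaneda and Lemmens \cite{CCL}, and their description is the starting point of this paper.

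Our first result, Theorem \ref{main}, is a Denjoy--Wolff theorem for all bounded convex domains: \emph{there is a point $\zeta\in\partial D$ such that each point of $T(f)$ lies on a complex line through $\zeta$ that misses $D$.} Hence $T(f)$ lies in one complex tangent hyperplane as soon as $\partial D$ is $C^1$. It also follows that the iterates converge on every strictly $\CC$-linearly convex domain. This was known for Dini-smooth boundaries \cite{BNT,BM}, and in general it would follow from a conjecture on visibility in \cite[Section 3]{BO2}.

At a corner there are many complex lines that miss $D$, and one may hope to confine $T(f)$ further. Our second result says when this is possible for symmetric domains. Theorem \ref{positive} shows that \emph{the product of a Euclidean ball or a Lie ball with a polydisc has Herv\'e's property}. This includes the irreducible domains of $2\times2$ matrices and of symmetric $2\times 2$ matrices. Theorem \ref{negative} shows that \emph{no domain with two irreducible factors of dimension greater than one has it}. From this we deduce in Theorem \ref{classification} that it fails for all other bounded symmetric domains, such as the Siegel upper half-spaces of genus $g\geq4$, with the possible exception of $X\times\DD^n$, where $X$ is the domain of $2\times3$ matrices, of symmetric $3\times3$ matrices or of skew-symmetric $5\times5$ matrices. We have not been able to decide these three cases.

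The proof of Theorem \ref{main} rests on the observation that a horofunction decreases at a definite rate along Euclidean segments that end at its base point. This allows us to attach a family of invariant horoballs to \emph{every} limit map, and to show that all these horoballs meet. The use of record times goes back to Karlsson \cite{Ka}, see also Lins \cite{Li}, and intersections of convex horoballs were used in \cite{Bu,AR}. For Theorem \ref{positive} we need a Julia inequality governed by a positive linear map, which has a scalar precursor on the bidisc in \cite{AMY}, and a vector-valued version of Pommerenke's solution \cite{Po} of Abel's equation.

Sections \ref{Hor} and \ref{Conv} deal with convex domains. The Jordan theory needed for the remaining sections is recalled in Section \ref{Jordan}.

\section{Horofunctions of convex domains}\label{Hor}

Let $D\subset\CC^N$ be a bounded convex domain with Carath\'eodory distance $\rho$, so that
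\[
\tanh\rho(x,y)=\sup\{|\psi(x)|\colon \psi\colon D\to\DD\text{ holomorphic},\ \psi(y)=0\}.
\]
By Lempert's theorem $\rho$ is the Kobayashi distance, and for $x,y\in D$ there is a holomorphic map $\varphi\colon\DD\to D$ with $\varphi(0)=y$ and $\varphi(\tanh\rho(x,y))=x$. The metric space $(D,\rho)$ is proper and geodesic, and its balls are convex. The Kobayashi distance of a product is the maximum of the distances in the factors. See \cite{Ab} for these facts.

A \emph{horofunction based at} $\eta\in\partial D$ is a locally uniform limit
\[
h=\lim_k\ \rho(\cdot,y_k)-t_k,\qquad\text{where }y_k\to\eta\text{ and }t_k\in\R.
\]
We do not normalise horofunctions to vanish at a given point. Let $\mathcal H$ be the class of $1$-Lipschitz functions $H\colon (D,\rho)\to\R$ whose sublevel sets are convex and for which $-\exp(-2H)$ is plurisubharmonic. The supremum of any family in $\mathcal H$, if finite, belongs to $\mathcal H$. Every horofunction belongs to $\mathcal H$, because $-2\exp(-2h)$ is the locally uniform limit of the plurisubharmonic functions $\exp(2t_k)\log\tanh\rho(\cdot,y_k)$.

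The \emph{centre} of $H\in\mathcal H$ is
\[
C(H)=\bigcap_{t\in\R}\ol{\{H\leq t\}},
\]
where closures are taken in $\CC^N$. It is a compact convex subset of $\partial D$, and functions with bounded difference have the same centre. By convexity of the sublevel sets,
\begin{equation}\label{monotone}
H(x')\leq H(x)\qquad(x\in D,\ \eta\in C(H),\ x'\in[x,\eta)).
\end{equation}
We say that $H$ \emph{descends to} $\eta\in\partial D$ if there is $\delta>0$ such that $H((x+\eta)/2)\leq H(x)-\delta$ for all $x\in D$. In that case $H$ is unbounded below on each segment $[x,\eta)$, and $\eta\in C(H)$.

\begin{lemma}\label{descent}
If $h$ is a horofunction based at $\eta$, then
\[
h((1-t)x+t\eta)\leq h(x)-t/4\qquad(x\in D,\ 0<t<1).
\]
In particular, $h$ descends to $\eta$.
\end{lemma}
\begin{proof}
Let $x,y\in D$, and put $s=1-t$, $r=\tanh\rho(x,y)$ and $x'=y+s(x-y)$. Take a holomorphic $\varphi\colon\DD\to D$ with $\varphi(0)=y$ and $\varphi(r)=x$, and any holomorphic $\psi\colon D\to\DD$ with $\psi(y)=0$. The self-map $\chi(\lambda)=\psi(y+s(\varphi(\lambda)-y))$ of $\DD$ has $\chi(0)=0$ and $|\chi'(0)|=s|(\psi\circ\varphi)'(0)|\leq s$. The Schwarz--Pick lemma applied to $\chi(\lambda)/\lambda$ gives $|\chi(r)|\leq r(r+s)/(1+rs)$. Taking the supremum over $\psi$, we get the same bound for $\tanh\rho(x',y)$. Hence
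\[
\exp(2\rho(x',y))\leq\frac{1+2rs+r^2}{1-r^2}=\frac{1+2rs+r^2}{(1+r)^2}\exp(2\rho(x,y)).
\]
Now let $y$ run through the sequence defining $h$. Then $r\to1$, so the left-hand side of the asserted inequality is at most $h(x)+\frac12\log(1-t/2)\leq h(x)-t/4$.
\end{proof}

\begin{lemma}\label{line}
Suppose that $H\in\mathcal H$ descends to $\eta$, and let $\xi\in C(H)\setminus\{\eta\}$. Then the complex line through $\xi$ and $\eta$ misses $D$.
\end{lemma}
\begin{proof}
Otherwise the line meets $D$ in a planar convex domain $\Delta$. As $[\xi,\eta]\subset C(H)\subset\partial D$, this segment lies in the boundary of $\Delta$. Given $t\in\R$, there is $x\in\Delta$ with $H(x)\leq t$, since $H$ descends to $\eta$. By \eqref{monotone}, $H\leq t$ on the open triangle with vertices $x,\xi,\eta$. This triangle contains all points of $\Delta$ that are sufficiently close to a given point of the open segment $(\xi,\eta)$. So the negative subharmonic function $-\exp(-2H)$ on $\Delta$ tends to $-\infty$ at each point of a boundary arc. By the two-constants theorem it is identically $-\infty$, which is absurd.
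\end{proof}

\section{The Denjoy--Wolff theorem for convex domains}\label{Conv}

\begin{theorem}\label{main}
Let $D\subset\CC^N$ be a bounded convex domain and let $f\colon D\to D$ be holomorphic without fixed points. Then there is $\zeta\in\partial D$ such that, for each $\xi\in T(f)\setminus\{\zeta\}$, the complex line through $\zeta$ and $\xi$ misses $D$. In particular, $[\zeta,\xi]\subset\partial D$ for all $\xi\in T(f)$.
\end{theorem}

Following \cite{BO2}, we call a bounded convex domain \emph{strictly $\CC$-linearly convex} if each complex line that misses it contains at most one boundary point.

\begin{corollary}
Let $D$ and $f$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm(i)]
\item If $D$ is strictly $\CC$-linearly convex, then $f^k$ converges locally uniformly to a point of $\partial D$.
\item If $\partial D$ is $C^1$, then $T(f)$ lies in a complex tangent hyperplane of $\partial D$.
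\end{enumerate}
\end{corollary}
\begin{proof}
In (i) we have $T(f)=\{\zeta\}$, and Montel's theorem applies. In (ii), a complex line through $\zeta$ that misses $D$ lies in a real supporting hyperplane at $\zeta$, and there is only one such hyperplane.
\end{proof}

For the proof of the theorem we fix $x_0\in D$ and write $x_k=f^k(x_0)$ and $a_k=\rho(x_0,x_k)$. The sequence $(a_k)$ is subadditive and tends to infinity. The limit of $a_k/k$ is the \emph{drift} of $f$. If the drift is positive, a theorem of Karlsson \cite{Ka} gives a horofunction $h$ with $h(x_k)\to-\infty$, and so
\begin{equation}\label{drift}
T(f)\subset C(h).
\end{equation}
The next lemma deals with the other case.

\begin{lemma}\label{record}
Suppose that $f$ has drift zero, and let $\gamma$ be a limit map of $(f^k)$. There is a sequence $l_n\to\infty$ such that the horofunctions
\[
h_m=\lim_n\ \rho(\cdot,x_{l_n-m})-a_{l_n}\qquad(m\geq0)
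\]
exist and satisfy
\begin{equation}\label{hm}
h_m(x_0)\leq0,\qquad h_m\circ f\leq h_{m+1},\qquad|h_m-h_0|\leq a_m.
\end{equation}
Moreover, $H_\gamma=\sup_mh_m$ belongs to $\mathcal H$, satisfies $H_\gamma\circ f\leq H_\gamma$, and descends to every point of $\gamma(D)$.
\end{lemma}
\begin{proof}
Let $\gamma=\lim_jf^{k_j}$. After passing to a subsequence, the limits
\[
\gamma_m=\lim_jf^{k_j-m}\qquad\text{and}\qquad u_m=\lim_j\ \rho(\cdot,x_{k_j-m})-a_{k_j}
\]
exist for all $m\geq0$. We have $\gamma_m\circ f^m=\gamma$ and $|u_m-u_0|\leq a_m$, and $u_m$ is based at $\gamma_m(x_0)$. Let $K$ be the closed convex hull of $\bigcup_m\gamma_m(D)$. For $x\in D$, a subsequence of $(f^{k_j-m}(x))_j$ defines a horofunction based at $\gamma_m(x)$ whose difference with $u_0$ is bounded. So Lemma \ref{descent} shows that $K$ lies in the common centre of the $u_m$.

Let $\eta=\gamma(x)$ with $x\in D$. Suppose that a real affine function $\ell$ is nonnegative on $K$ and vanishes at $\eta$. Then the pluriharmonic function $\ell\circ\gamma_m\geq0$ vanishes at $f^m(x)$, and hence everywhere. Thus $\ell=0$ on $K$, which shows that $\eta$ is in the relative interior of $K$. As $K$ is compact, there is $\theta\in(0,1)$, independent of $m$, such that $\eta=\theta\gamma_m(x_0)+(1-\theta)\eta_m$ with $\eta_m\in K$. For $y\in D$ we can write
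\[
\frac{y+\eta}2=\Big(1-\frac\theta2\Big)y'+\frac\theta2\gamma_m(x_0),\qquad y'=\frac{y+(1-\theta)\eta_m}{2-\theta}\in[y,\eta_m).
\]
Now Lemma \ref{descent} and \eqref{monotone} give
\begin{equation}\label{uniform}
u_m((y+\eta)/2)\leq u_m(y)-\theta/8\qquad(y\in D,\ m\geq0).
\end{equation}

Since $u_m(x_0)\leq a_m=o(m)$, for each $n\geq1$ there is an index $m_n$ maximising $u_m(x_0)-m/n$. The functions
\[
u_{m_n+m}-u_{m_n}(x_0)=\lim_j\ \rho(\cdot,x_{k_j-m_n-m})-a_{k_j-m_n}
\]
are at most $m/n$ at $x_0$. Put $l_n=k_j-m_n$, with $j$ so large that $l_n\geq n$ and that these limits are attained up to $1/n$ on the ball of radius $n$ about $x_0$ for all $m\leq n$. By the Arzel\`a--Ascoli theorem the limits $h_m$ exist along a subsequence of $(l_n)$. They satisfy $h_m(x_0)\leq0$, and they inherit \eqref{uniform}. The other inequalities in \eqref{hm} hold because $f$ does not increase $\rho$. The assertions about $H_\gamma$ follow by taking suprema.
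\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the drift is positive, let $\zeta$ be a point at which the horofunction in \eqref{drift} is based, and apply Lemmas \ref{descent} and \ref{line}.

Suppose that the drift is zero. The sets $\{H_\gamma\leq t\}$, where $\gamma$ is a limit map and $t\in\R$, are convex, closed in $D$ and $f$-invariant. Let $B\subset D$ be any nonempty set with these three properties, and let $x\in B$. Then $\gamma(x)\in\ol B$, so $[x,\gamma(x))\subset B$. As $H_\gamma$ descends to $\gamma(x)$, the set $B$ meets $\{H_\gamma\leq t\}$. By induction, any finitely many of the sets $\{H_\gamma\leq t\}$ have a common point. Hence their closures have a common point $\zeta$, and
\begin{equation}\label{zeta}
\gamma(D)\cup\{\zeta\}\subset C(H_\gamma)\qquad\text{for every limit map }\gamma.
\end{equation}
Since $H_\gamma$ descends to each point of $\gamma(D)$, Lemma \ref{line} completes the proof.
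\end{proof}

\section{Jordan algebraic structures}\label{Jordan}

From now on $D$ is a bounded symmetric domain, realised as the open unit ball of a finite dimensional $\mathrm{JB}^*$-triple $V$ with trace form $\langle\cdot,\cdot\rangle$. We use the notation of \cite[Section 3]{CCL} for tripotents, their order and their Peirce spaces $V_k(c)$, and refer to \cite{Lo,FK} for the standard facts below.

The nonempty proper faces of $\ol D$ are the closures of the boundary components. They are the sets
\[
\Gamma_c=c+(\ol D\cap V_0(c))=\{\xi\in\ol D\colon\re\langle\xi,c\rangle=\langle c,c\rangle\},
\]
where $c$ is a nonzero tripotent, and $\Gamma_c\subset\Gamma_{c'}$ if and only if $c'\leq c$. Automorphisms of $D$ extend to homeomorphisms of $\ol D$ and permute the faces. By the maximum principle, $T(f)\subset\Gamma_c$ as soon as all limit points of one orbit lie in $\Gamma_c$.

By \cite[Theorem 4.4 and Lemma 8.3]{CCL}, each horofunction $h$ is, up to a constant, the limit along a geodesic
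\begin{equation}\label{geodesic}
t\mapsto\sum_{j=1}^p\tanh(t-\alpha_j)e_j,
\end{equation}
where the $e_j$ are mutually orthogonal minimal tripotents and $\alpha_j\geq0$. Put $c(h)=\sum_je_j$. The functional $\ell_j=\langle\cdot,e_j\rangle/\langle e_j,e_j\rangle$ maps $D$ into $\DD$, and therefore
\begin{equation}\label{lower}
h\geq\frac12\log\frac{|1-\ell_j|^2}{1-|\ell_j|^2}-\text{const}\qquad(1\leq j\leq p).
\end{equation}
It follows that $C(h)\subset\Gamma_{c(h)}$. Also $c(h)\in C(h)$, by Lemma \ref{descent}. So $\Gamma_{c(h)}$ is the smallest face containing $C(h)$, and horofunctions with bounded difference have the same tripotent.

As in \cite{Ch}, a nonzero tripotent $e$ is called \emph{structural} if $V_1(e)=0$. For the rest of this section and in the next we fix such an $e$. Then $V$ is the $\ell_\infty$-sum of $V_2(e)$ and $V_0(e)$. The self-adjoint part $\E$ of $V_2(e)$ is a Euclidean Jordan algebra with unit $e$, whose idempotents are the tripotents $c\leq e$. We write $\Omega$ for its open cone, $\leq$ for the order defined by $\ol\Omega$, and $P$ for the quadratic representation. The \emph{support} of $a\in\E$ is the sum of its spectral idempotents for nonzero eigenvalues. A linear map $\Phi\colon\E\to\E$ is \emph{positive} if $\Phi(\ol\Omega)\subset\ol\Omega$, and \emph{unital} if $\Phi e=e$. Its complexification is also denoted by $\Phi$.

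The Cayley transform $z\mapsto e-2i(z+ie)^{-1}$ maps the tube $T_\Omega=\E+i\Omega$ onto $D\cap V_2(e)$. We use it to identify
\[
D=T_\Omega\times D',\qquad D'=D\cap V_0(e),
\]
where $D'$ may be a point. For $x=(z,w)\in D$ we put
\[
y(x)=\im z\qquad\text{and}\qquad q(x)=(\im z)^{-1}.
\]
If $p$ is a holomorphic map from a domain with Kobayashi distance $\rho$ into $\ol{T_\Omega}$, then the Schwarz--Pick lemma, applied after positive functionals, gives
\begin{equation}\label{SP}
\im p(x')\leq\exp(2\rho(x,x'))\im p(x),\qquad\|p(x')-p(x)\|\leq C\exp(2\rho(x,x'))\|\im p(x)\|,
\end{equation}
where $C$ depends only on $\Omega$. For $a\in\ol\Omega$ and $y\in\Omega$ let $M(a/y)=\min\{t\colon a\leq ty\}$.

\begin{lemma}\label{tubehor}
For $a\in\ol\Omega\setminus\{0\}$ and $x,x'\in D$ we have
\[
\rho(x,x'+isa)=\tfrac12\log\big(sM(a/y(x))\big)+o(1)\qquad(s\to\infty).
\]
Each horofunction $h$ with $c(h)\leq e$ has the form $\frac12\log M(a/y(\cdot))$, where $a\in\ol\Omega$ has support $c(h)$.
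\end{lemma}
\begin{proof}
Let $M=M(a/y(x))$. There is a nonzero positive functional $\varphi$ with $\varphi(a)=M\varphi(y(x))$. It maps $T_\Omega$ into the upper half-plane $\HH$, and this gives the lower bound. For $0<\kappa<1/M$, the holomorphic map $(x'',\lambda)\mapsto x''+\lambda a$ from $D\times\HH$ to $D$ sends $(x-i\kappa a,i\kappa)$ to $x$ and $(x',is)$ to $x'+isa$. So the distance is at most $\frac12\log(s/\kappa)$ for large $s$, which gives the upper bound. Finally, if $c(h)\leq e$, then \eqref{geodesic} becomes $(i(\exp(2t)a+e-c(h)),0)$ with $a=\sum_j\exp(-2\alpha_j)e_j$. An additive constant in $h$ only rescales $a$.
\end{proof}

\begin{lemma}\label{criterion}
Let $x_k=(z_k,w_k)$ be a sequence in $D$ and let $c\in\E$ be a nonzero idempotent. Suppose that $\langle q(x_k),c\rangle\to0$, or that $z_k/k$ converges to an element $v\in\E$ with support $c$. Then all limit points of $(x_k)$ in $\ol D$ lie in $\Gamma_c$.
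\end{lemma}
\begin{proof}
We must show that $\langle\im r,c\rangle=0$ for each limit point $r$ of the bounded sequence $r_k=(z_k+ie)^{-1}$. In the first case, the identity $-\im(u+iy)^{-1}=(y+P(u)y^{-1})^{-1}$ gives $0\leq-\im r_k\leq q(x_k)$. In the second case, dividing $P(z_k+ie)r_k=z_k+ie$ by $k^2$ gives $P(v)r=0$, and so $P(c)r=0$.
\end{proof}

\section{Holomorphic maps into tube domains}

We need two facts about the behaviour at infinity of holomorphic maps into $T_\Omega$. Recall that if $p\colon\HH\to\ol\HH$ is holomorphic, then the \emph{angular derivative} $\alpha=\lim_{s\to\infty}p(is)/(is)$ exists in $[0,\infty)$, and $\im p(\lambda)\geq\alpha\im\lambda$. Applying positive functionals, we get the same statement for maps into $\ol{T_\Omega}$, with $\alpha\in\ol\Omega$.

\begin{lemma}\label{julia}
Let $g\colon D\to T_\Omega$ be holomorphic. The map $F\colon\Omega\to\ol\Omega$ given by $F(y)=\lim_{s\to\infty}g(isy,0)/(is)$ is real analytic, positively homogeneous and superadditive, hence monotone and concave, and
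\begin{equation}\label{F}
\im g(x)\geq F(y(x))\qquad(x\in D).
\end{equation}
If $F(e)=e$, then the derivative $\Phi$ of $F$ at $e$ is positive and unital, and
\begin{equation}\label{means}
\Phi(y^{-1})^{-1}\leq F(y)\leq\Phi(y)\qquad(y\in\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Let $y=y(x)$ and let $\varphi$ be a positive functional with $\varphi F(y)>0$. We apply the map $\varphi g\colon D\to\HH$ to the points $x$ and $(isy,0)$. By Lemma \ref{tubehor},
\[
\tfrac12\log\big(s\,\varphi F(y)/\varphi(\im g(x))\big)\leq\tfrac12\log s+o(1),
\]
and \eqref{F} follows.

By \eqref{SP} the maps $g(s\,\cdot,0)/s$, for $s\geq1$, are locally uniformly bounded on $T_\Omega$. They converge on $i\Omega$, so they converge to a holomorphic map $G\colon T_\Omega\to\ol{T_\Omega}$. It is positively homogeneous and $G(iy)=iF(y)$. Let $y,y'\in\Omega$. By homogeneity, $G(\lambda y+\mu y')$ has angular derivative $F(y)$ in $\lambda\in\HH$, and $F(y')$ in $\mu\in\HH$. Hence $G(\lambda y+\mu y')-\lambda F(y)$ lies in $\ol{T_\Omega}$, and then so does $G(\lambda y+\mu y')-\lambda F(y)-\mu F(y')$. Taking $\lambda=\mu=i$ gives superadditivity.

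Suppose that $F(e)=e$. Then $\Phi$ is positive and unital by monotonicity and homogeneity, and $F\leq\Phi$ by concavity. Also $G(T_\Omega)\subset T_\Omega$, by \eqref{SP}. We may therefore repeat the argument with the map $(z,w)\mapsto-G(-z^{-1})^{-1}$ in place of $g$. This replaces $F$ by $y\mapsto F(y^{-1})^{-1}$, which also fixes $e$ and has derivative $\Phi$ there. So $F(y^{-1})^{-1}\leq\Phi(y)$, which is equivalent to the first inequality in \eqref{means}.
\end{proof}

Taking $g$ linear, we recover Choi's inequality \cite{Cho} for any positive unital map $\Phi$:
\begin{equation}\label{choi}
\Phi(y)^{-1}\leq\Phi(y^{-1})\qquad(y\in\Omega).
\end{equation}
The next lemma says that near equality in the Julia inequality at two distant points also determines the difference of the real parts.

\begin{lemma}\label{twopoint}
Let $\Psi$ be a positive unital map on $\E$, and let $\PP\subset\E$ be a subspace containing $e$ such that $\Psi(y^{-1})=\Psi(y)^{-1}$ for all $y\in\PP\cap\Omega$. Let $g\colon D\to T_\Omega$ be holomorphic with $(\im g)^{-1}\leq\Psi q$. Suppose that $x_n=(z_n,w_n)$ and $x'_n=(z'_n,w'_n)$ satisfy
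\[
\im z_n\to y,\quad\im g(x_n)\to\Psi y,\qquad\im z'_n\to y',\quad\im g(x'_n)\to\Psi y',
\]
where $y,y'\in\PP\cap\Omega$. If $R_n\to\infty$, $\rho(x_n,x'_n)\leq\log R_n+1$ and $(z'_n-z_n)/R_n\to v$, then
\[
(g(x'_n)-g(x_n))/R_n\to\Psi v.
\]
\end{lemma}
\begin{proof}
It suffices to prove this along a subsequence. Let $w''_n$ be a metric midpoint of $w_n$ and $w'_n$ in $D'$, and define $G_n\colon T_\Omega\to T_\Omega$ by
\[
G_n(z)=\big(g(\re z_n+R_nz,w''_n)-\re g(x_n)\big)/R_n.
\]
On the product of the tube $\PP+i(\PP\cap\Omega)$ with $D'$, the map
\[
p_n(z,w)=g(\re z_n+z,w)-\re g(x_n)-\Psi z
\]
takes values in $\ol{T_\Omega}$, by the hypotheses on $g$ and $\PP$. The distance from $(\re z_n+iy,w_n)$ to $x_n$ tends to $0$, so $p_n(iy,w_n)\to0$. For fixed $s>0$, the Kobayashi distance in this product from $(iy,w_n)$ to $(isR_ne,w''_n)$ is at most $\frac12\log R_n+O(1)$. So \eqref{SP} gives $p_n(isR_ne,w''_n)=o(R_n)$, that is, $G_n(ise)\to ise$. The same argument at $x'_n$ gives
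\[
G_n(v_n+ise)-v'_n\to ise,\qquad\text{where }v_n=\frac{\re(z'_n-z_n)}{R_n},\quad v'_n=\frac{\re(g(x'_n)-g(x_n))}{R_n}.
\]
By \eqref{SP} and Montel's theorem we may assume that $G_n\to G$, and then $v'_n$ converges to some $v'$. The map $G\colon T_\Omega\to T_\Omega$ satisfies
\[
G(ise)=ise\qquad\text{and}\qquad G(v+ise)=v'+ise\qquad(s>0).
\]
The function $\Psi((\im z)^{-1})-(\im G(z))^{-1}$ takes values in $\ol\Omega$ and vanishes at $ise$. So its differential vanishes there, which means that $G$ has derivative $\Psi$ at $ise$. The maps $G(s\,\cdot)/s$ fix $ie$, and hence are uniformly bounded near $ie$. Expanding them at $ie+v/s$, we obtain $v'/s=\Psi v/s+O(s^{-2})$ as $s\to\infty$. Thus $v'=\Psi v$.
\end{proof}

\section{Symmetric domains with Herv\'e's property}

\begin{theorem}\label{positive}
Let $X$ be a Euclidean ball or a Lie ball, and let $n\geq0$. Then $X\times\DD^n$ has Herv\'e's property.
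\end{theorem}

We prepare the proof with two results that hold for any bounded symmetric domain $D$. Let $f\colon D\to D$ be holomorphic without fixed points. By \eqref{drift} we may assume throughout this section that $f$ has drift zero. For each limit map $\gamma$ we fix $(l_n)$ and $(h_m)$ as in Lemma \ref{record}, and write $c_\gamma$ for the common tripotent of the $h_m$. Since $h_0\leq H_\gamma$, \eqref{zeta} gives
\begin{equation}\label{cgamma}
\gamma(D)\cup\{\zeta\}\subset C(h_0)\subset\Gamma_{c_\gamma}.
\end{equation}
So the $c_\gamma$ have a common upper bound, namely the tripotent of the smallest face containing $\zeta$. If they have a common nonzero lower bound, then $T(f)$ lies in a proper face. When we conjugate $f$ by an automorphism of $D$, we transport $x_0$, $\zeta$ and the $h_m$ with it. This preserves \eqref{hm} and \eqref{cgamma}.

\begin{lemma}\label{linearise}
Suppose that $T(f)$ lies in no proper face, and that a structural tripotent $e$ is the supremum of finitely many of the $c_\gamma$. After conjugating $f$ by a linear automorphism of $T_\Omega$, there is a positive unital map $\Phi$ on $\E$ such that
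\begin{equation}\label{qPhi}
q\circ f\leq\Phi q.
\end{equation}
Moreover, for each $c_\gamma\leq e$ there is $\pi_\gamma\in\ol\Omega\setminus\{0\}$ with $\Phi^*\pi_\gamma=\pi_\gamma$ whose support is at most $c_\gamma$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{julia} to the $T_\Omega$-component of $f$, and put $y_0=y(x_0)$. If $c_\gamma\leq e$, then $h_m=\frac12\log M(A_m/y(\cdot))$, where $A_m\in\ol\Omega$ has support $c_\gamma$. From \eqref{hm} we get $A_m\leq y_0$, and evaluating $h_m\circ f\leq h_{m+1}$ at $(isy,0)$ gives
\begin{equation}\label{Am}
y\geq A_{m+1}\quad\Longrightarrow\quad F(y)\geq A_m\qquad(y\in\Omega).
\end{equation}
We use this for finitely many $\gamma$ whose tripotents have supremum $e$. The sum of the corresponding elements $A_0$ lies in $\Omega$. Hence $F(y_0)\in\Omega$, so $F(\Omega)\subset\Omega$, and there is $\kappa>0$ with $F^m(y_0)\geq\kappa y_0$ for all $m$. By \eqref{F},
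\[
y(x_k)\geq F^k(y_0)\geq\kappa F^m(y_0)\qquad(k\geq m).
\]
If $(F^m(y_0))$ were unbounded, a subsequence of the inverses would converge to a point of $\partial\Omega$, which is orthogonal to a nonzero idempotent $c$. Then $\langle q(x_k),c\rangle\to0$, and Lemma \ref{criterion} would give $T(f)\subset\Gamma_c$.

So there is $L$ with $L^{-1}y_0\leq F^m(y_0)\leq Ly_0$ for all $m$. The set of $y$ such that $L^{-1}F^m(y_0)\leq y\leq LF^m(y_0)$ for all large $m$ is nonempty, convex, $F$-invariant and relatively compact in $\Omega$. By Brouwer's theorem $F$ has a fixed point $b$ in its closure. After conjugating by $P(b^{-1/2})$ we have $F(e)=e$, and \eqref{qPhi} follows from \eqref{F} and \eqref{means}.

Let $c=c_\gamma\leq e$. Taking $y=A_{m+1}+\epsilon e$ in \eqref{Am} and using $F\leq\Phi$, we get $\Phi A_{m+1}\geq A_m$. So $(P(c)\Phi)^mA_m\geq A_0$. As $(A_m)$ is bounded, the positive map $P(c)\Phi$ on $P(c)\E$ has spectral radius $r\geq1$. The Perron--Frobenius theorem gives a nonzero $\pi\in P(c)\ol\Omega$ with $P(c)\Phi^*\pi=r\pi$. Now
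\[
0\leq\langle\Phi^*\pi,e-c\rangle=(1-r)\langle\pi,e\rangle.
\]
Hence $r=1$ and $\Phi^*\pi$ is orthogonal to $e-c$, so that $\Phi^*\pi=P(c)\Phi^*\pi=\pi$.
\end{proof}

\begin{proposition}\label{abel}
Let $e$ be a structural tripotent and let $\Phi$ be a positive unital map on $\E$ satisfying \eqref{qPhi}. Suppose that $\Phi^*\pi=\pi$ for some $\pi\in\ol\Omega$ whose support $e'$ is structural, and that $c_\gamma\notin V_0(e')$ for some $\gamma$. Then $T(f)$ lies in a proper face.
\end{proposition}
\begin{proof}
The algebra $\E$ is the direct sum of the ideals $P(e')\E$ and $P(e-e')\E$. As $\langle\Phi(e-e'),\pi\rangle=0$, the map $P(e')\Phi$ vanishes on the second. Replacing $e$ by $e'$ and $\Phi$ by $P(e')\Phi$, we may thus assume that $\pi\in\Omega$. Suppose that $T(f)$ lies in no proper face. Write $x_k=(z_k,w_k)$, and let $g_k$ be the $T_\Omega$-component of $f^k$.

\emph{Step 1: the imaginary parts.} The powers of $\Phi$ are bounded. So $\E=\PP\oplus\mathcal N$, where $\Phi$ is semisimple with unimodular eigenvalues on $\PP$ and $\Phi^k\to0$ on $\mathcal N$. The projection $\Pi$ onto $\PP$ is the limit of $\Phi^{n_j}$ for some $n_j\to\infty$. Hence $\Pi$ is positive and unital, and $\Pi^*\pi=\pi$. For $y\in\PP\cap\Omega$, \eqref{choi} gives $y^{-1}\leq\Pi(y^{-1})$, and pairing with $\pi$ shows that equality holds. The map $\Phi'=\lim_j\Phi^{n_j-1}$ is also positive and unital, preserves $\pi$, and inverts $\Phi$ on $\PP$. So \eqref{choi} gives $\langle y^{-1},\pi\rangle\leq\langle\Phi(y)^{-1},\pi\rangle\leq\langle\Phi(y^{-1}),\pi\rangle=\langle y^{-1},\pi\rangle$. We conclude that
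\begin{equation}\label{inverse}
y^{-1}\in\PP\qquad\text{and}\qquad\Phi(y^{-1})=\Phi(y)^{-1}\qquad(y\in\PP\cap\Omega).
\end{equation}

For $x\in D$ the elements $d_k=\Phi q(f^k(x))-q(f^{k+1}(x))$ lie in $\ol\Omega$, and $\sum_k\langle d_k,\pi\rangle\leq\langle q(x),\pi\rangle$. So $\sum_k\|d_k\|<\infty$, and there is a unique $Q(x)\in\PP$ with
\[
q(f^k(x))-\Phi^kQ(x)\to0.
\]
We have $Q\circ f=\Phi Q$ and $Q(x)=\lim_jq(f^{n_j}(x))$. Hence $0\leq Q\leq\Pi q$, and by \eqref{SP} all $Q(x)$ have the same support. If this support were $e-c$ with $c\neq0$, then $\langle q(x_k),c\rangle=\langle Q(x_k),c\rangle+o(1)\to0$, which Lemma \ref{criterion} excludes. So $Y=Q^{-1}$ maps $D$ into $\PP\cap\Omega$. Orbits of $\Phi$ in $\Omega$ are relatively compact in $\Omega$, and \eqref{inverse} gives
\begin{equation}\label{Y}
Y\circ f=\Phi Y\qquad\text{and}\qquad\im g_k(x)-\Phi^kY(x)\to0.
\end{equation}

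\emph{Step 2: Abel's equation.} By \eqref{SP} the maps $g_k-\re z_k$ form a normal family. Let $\sigma$ be a limit along a subsequence of $(n_j)$. Then $\im\sigma=Y$ and $\re\sigma(x_0)=0$. A holomorphic map with zero imaginary part is constant. So \eqref{Y} implies that
\[
\sigma\circ f=\Phi\sigma+b\quad\text{for some }b\in\E,\qquad\text{and}\qquad g_k-\re z_k-\Phi^k\sigma\to0.
\]
Evaluating at $x_0$ and $x_1$, we find that
\begin{equation}\label{steps}
z_{k+1}-z_k=\Phi^k(\sigma(x_1)-\sigma(x_0))+o(1).
\end{equation}
Write $b=b_0+(I-\Phi)b_1$ with $b_0,b_1\in\E$ and $\Phi b_0=b_0$. Averaging \eqref{steps} gives $z_k/k\to b_0$, so $b_0=0$ by Lemma \ref{criterion}. Hence $\sigma(x_k)=b_1+\Phi^k(\sigma(x_0)-b_1)$ is bounded.

\emph{Step 3: the real parts.} Consider the sequence $(l_n)$ and the horofunction $h_0$ belonging to $\gamma$, and put $R_n=\exp(a_{l_n})$. As $c_\gamma\notin V_0(e)$, one of the minimal tripotents in \eqref{geodesic} for $h_0$ lies in $V_2(e)$. So $h_0(z,w)$ depends on $z$, by \eqref{lower}. Since $\rho$ is the maximum of the distances in the two factors, this forces $\rho_{T_\Omega}(z_0,z_{l_n})=a_{l_n}+O(1)$.

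The points $\im z_k$ stay in a compact subset of $\Omega$, and therefore
\[
\rho_{T_\Omega}(z_0,z_k)=\log(1+\|z_k\|)+O(1).
\]
Indeed, the lower bound follows by applying positive functionals, and the upper bound by passing through the point $i(1+\|z_k\|)e$. So we may assume that $z_{l_n}/R_n\to v\in\E\setminus\{0\}$.

By \eqref{hm} we have $h_0(x_j)\leq h_j(x_0)\leq0$ for all $j$. We can thus let $j_n\to\infty$ so slowly that $\rho(x_{j_n},x_{l_n})\leq\log R_n+1$ for large $n$, and $z_{j_n}/R_n\to0$. We may also assume that $Y(x_{j_n})$ and $Y(x_{l_n})$ converge. By \eqref{inverse} and \eqref{Y}, Lemma \ref{twopoint} applies to the sequences $(x_{j_n})$ and $(x_{l_n})$, both for $(g,\Psi)=(g_1,\Phi)$ and for $(g,\Psi)=(\sigma,\Pi)$. The first choice gives $\Phi v=v$, because the steps \eqref{steps} are bounded. The second gives $\Pi v=0$, because $\sigma(x_k)$ is bounded. Hence $v=\lim_j\Phi^{n_j}v=0$, a contradiction.
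\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $V=V_X\oplus\CC^n$, and suppose that $T(f)$ lies in no proper face. If some $c_\gamma$ lies in $\CC^n$, then it is structural, and so is each nonzero tripotent below it. Lemma \ref{linearise} with $e=c_\gamma$ and Proposition \ref{abel} with $\pi=\pi_\gamma$ then give a contradiction.

So the $V_X$-components of the $c_\gamma$ are all nonzero. They have a common upper bound, and they are not all equal, as the $c_\gamma$ have no common nonzero lower bound. This is impossible in rank one, so $X$ is a Lie ball. Thus $V_X$ has rank two and its maximal tripotents are unitary. It follows that a nonzero tripotent of $V$ is structural unless its $V_X$-component is minimal.

The $c_\gamma$ are idempotents in the Euclidean Jordan algebra of their common upper bound. Their supremum $e$ is the supremum of finitely many of them, and its $V_X$-component is maximal. So Lemma \ref{linearise} applies, and gives an element $\pi_\gamma$ for every $\gamma$. By Proposition \ref{abel} the support of each $\pi_\gamma$ has a minimal $V_X$-component. These components are not all equal, again because the $c_\gamma$ have no common nonzero lower bound. Hence some sum $\pi_\gamma+\pi_{\gamma'}$ has structural support, which contradicts Proposition \ref{abel}.
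\end{proof}

\section{Symmetric domains without Herv\'e's property}

\begin{theorem}\label{negative}
If a bounded symmetric domain $D$ has two irreducible factors of dimension greater than one, then there is a holomorphic map $f\colon D\to D$ without fixed points such that two points of $T(f)$ have their midpoint in $D$.
\end{theorem}

In particular, the union of faces in Theorem \ref{main} cannot be replaced by a single face. We first construct $f$ on $D_1\times D_2$, where each $D_j$ is one of the domains
\[
\mathcal B=\{(z,w)\in\CC^2\colon\im z>(\im w)^2\},\qquad
\mathcal S=\Big\{(z,w,\tau)\in\CC^3\colon\im\begin{pmatrix}z&w\\w&\tau\end{pmatrix}>0\Big\}.
\]
These are realisations of the two-dimensional Euclidean ball and of the domain of symmetric $2\times2$ matrices. Both are convex and invariant under real translations. The two factors will take turns: while one escapes to infinity, it serves as a clock which is used to bring the other back.

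We call a point \emph{real} if $z=iy$, $w\in\R$ and $\tau=i\theta$ with $y,\theta>0$, and then use the coordinates $(y,w,\theta)$. On $\mathcal B$ the third coordinate is omitted, and both $\theta$ and the parameter $\vartheta$ below are to be read as $1$. The clocks are the holomorphic functions
\[
s_{\mathcal B}=\frac{i(1+w^2/2-iz)^2}{4z}\qquad\text{and}\qquad s_{\mathcal S}=-i\Big(z-\frac{1+w^2}\tau\Big).
\]
They have positive real part. For $s_{\mathcal S}$ this holds because Schur complements preserve positivity of the imaginary part. For $s_{\mathcal B}$, put $\hat z=z+iw^2/2$. The map $(\zeta_1,\zeta_2)=(\hat z-i,\sqrt2\,iw)/(\hat z+i)$ sends $\mathcal B$ onto the unit ball, and $1/s_{\mathcal B}=1-\zeta_1^2-\zeta_2^2$. At real points the clocks are real, and
\begin{equation}\label{clocks}
s_{\mathcal B}\geq\frac{w^4}{16y},\qquad s_{\mathcal S}\geq\frac{1+w^2}\theta.
\end{equation}

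\begin{lemma}\label{switch}
Let $c\in\R$ and $0<\vartheta\leq1$. On each of $\mathcal B$ and $\mathcal S$ there is a holomorphic family of self-maps $S_t$, for $\re t>0$, which converges locally uniformly to $(z,w,\tau)\mapsto(z,c,i\vartheta)$ as $t\to0$. For $t>0$ it sends each real point with $\theta\leq2$ to a real point $(y',w',\theta')$ such that, with $u=w-c$ and $u'=w'-c$,
\begin{enumerate}[\rm(i)]
\item $y'\geq y$, the point $w'$ lies between $w$ and $c$, and $\min\{\theta,\vartheta/2\}\leq\theta'\leq2$;
\item $y'-y\leq u^2/t$, $|w'-w|\leq3|u|/t$ and $|\theta'-\theta|\leq5/t$;
\item $y'-y\leq(|u|-|u'|)|u|/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal B$ let $\mu=t/(1+t)$ and $S_t(z,w)=(z+i\mu(1-\mu)u^2,\,c+\mu u)$. This map increases $\im z-(\im w)^2$ by
\[
\tfrac12\big((1-|\mu|^2)|u|^2-\re((1-\mu)^2u^2)\big)\geq(\re\mu-|\mu|^2)|u|^2\geq0,
\]
and the other assertions are immediate.

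On $\mathcal S$ let $N=t+1/t-i\tau$ and
\[
S_t(z,w,\tau)=\Big(z+\frac{iu^2}N,\ c+\frac{tu}N,\ i\Big(t-\frac{t^2}N+\frac\vartheta{1+t}\Big)\Big).
\]
Up to the translation by $c$, this is the Schur complement of the last entry of
\[
\begin{pmatrix}z&0&u\\0&it+i\vartheta/(1+t)&-it\\u&-it&\tau+it+i/t\end{pmatrix}.
\]
This matrix has positive definite imaginary part, so $S_t$ is a self-map of $\mathcal S$. The limit as $t\to0$ is clear. At real points we have $N=\theta+t+1/t$ and
\[
y'-y=\frac{u^2}N,\qquad u-u'=\frac{\theta+1/t}Nu,\qquad\theta'-\theta=\frac{1-\theta^2-\theta/t}N+\frac\vartheta{1+t}.
\]
As $tN\geq1+t^2\geq\max\{2t,(1+t)/2\}$, these formulae give (ii) and (iii), and show that $\theta'\geq\theta$ for $\theta\leq\vartheta/2$. For $\theta=2$ we get $\theta'-\theta\leq-(3t+2)/(1+t)^2+1/(1+t)<0$. Since $\theta'$ increases with $\theta$, (i) follows.
\end{proof}

For $x=(x^1,x^2)\in D_1\times D_2$ let $s(x)$ be the sum of the two clocks. We consider maps $g=(g^1,g^2)$ of the form
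\begin{equation}\label{form}
g^j(x)=x^j+\big(0,\ b-\epsilon w,\ \epsilon(i\vartheta-\tau)\big)+\sum_\nu\epsilon_\nu\big(S^\nu_{s(x)/R_\nu}(x^j)-x^j\big),\qquad x^j=(z,w,\tau).
\end{equation}
Here $b,\vartheta\in[0,1]$ and $\epsilon\geq0$, the sum is finite, $\epsilon_\nu,R_\nu>0$, $\epsilon+\sum\epsilon_\nu<1/2$, and $S^\nu$ is the family of Lemma \ref{switch} for parameters $(c_\nu,\vartheta_\nu)$. All these data depend on $j$. By convexity and translation invariance, $2g-\mathrm{id}$ takes values in $\ol{D_1\times D_2}$, so $g$ is a self-map. We call the sum in \eqref{form} the \emph{remainder}.

Let $(x_k)$ be the orbit of the real point with coordinates $(1,0,1)$ in both factors. By Lemma \ref{switch}(i) it consists of real points, and in each factor
\begin{equation}\label{apriori}
y_k\geq1,\qquad|w_k|\leq\max_\nu|c_\nu|+k,\qquad\theta_k\leq2.
\end{equation}
By Lemma \ref{switch}(ii) there is a constant $C_j\geq1$, depending only on the remainder of $g^j$, such that at real points with $\theta\leq2$ the three components of that remainder are bounded by
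\begin{equation}\label{remainder}
C_j(1+w^2)/s(x),\qquad C_j(1+w^2)/s(x),\qquad C_j/s(x).
\end{equation}

We call $g$ \emph{good} if $\sup_ky_k<2$ in both factors. The factor $j$ is \emph{idle} if $b=\epsilon=0$. It is \emph{running} if its data are as follows and the orbit enters the set $U$.
\begin{enumerate}[(a)]
\item If $D_j=\mathcal B$, we require $b>0$ and $\epsilon=0$. We put $U=\{w>M\}$, where $M>0$ is so large that $32C_j(1+w^2)/w^4\leq b/2$ on $U$. By \eqref{clocks} and \eqref{remainder}, each step from a point of $U$ with $y\leq2$ increases $w$ by at least $b/2$.
\item If $D_j=\mathcal S$, we require $\vartheta=0$ and $0<\epsilon\leq b^2/(8C_j)$. With $c=b/\epsilon$ we put $U=\{w>c/2,\ C_j\theta<b/2\}$. A step from a point of $U$ gives
\[
w'\geq(1-\epsilon)w+b-C_j\theta>c/2,\qquad\theta'\leq(1-\epsilon+4C_j/c^2)\theta\leq(1-\epsilon/2)\theta.
\]
\end{enumerate}
In both cases, if the orbit is in $U$ at time $k_0$, then
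\begin{equation}\label{growth}
s(x_k)\geq\kappa(k-k_0)^4
\end{equation}
for $k\geq k_0$, as long as $y\leq2$ in factor $j$. The constant $\kappa>0$ does not depend on the data of the other factor.

So if $g$ is good and has a running factor, both remainders are $O(k^{-2})$ along the orbit. In each factor it follows that
\begin{equation}\label{limits}
(w_k,\theta_k)\to(b/\epsilon,\vartheta)\quad\text{if }\epsilon>0,\qquad w_k\to\infty\quad\text{if }\epsilon=0<b.
\end{equation}

\begin{lemma}\label{perturb}
Let $g$ be good, with one factor running. Let $\tilde g$ be a map of the form \eqref{form} obtained by changing the other factor in one of two ways.
\begin{enumerate}[\rm(A)]
\item The triple $(b,\epsilon,\epsilon\vartheta)$ is changed slightly.
\item Provided that $\epsilon,\vartheta>0$, the factor is made idle, and the term $\epsilon(S_{s(x)/R}(x^j)-x^j)$ with parameters $(b/\epsilon,\vartheta)$ is added to its remainder.
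\end{enumerate}
As the change in {\rm(A)} tends to $0$, or as $R\to\infty$ in {\rm(B)}, $\tilde g$ converges locally uniformly to $g$. Eventually $\tilde g$ is good and the unchanged factor is still running.
\end{lemma}
\begin{proof}
The convergence follows from Lemma \ref{switch}. Say that factor $1$ is running and that the orbit of $g$ is in $U$ at time $k_0$. Fix $\delta>0$ with $\sup_ky_k<2-4\delta$ in both factors, and with $6\delta\leq\vartheta$ in case (B). Up to any given time $K>2k_0$, the orbit of $\tilde g$ is as close as we wish to that of $g$. In particular, it is in $U$ at time $k_0$ and has $y_k<2-4\delta$ for $k\leq K$.

By \eqref{apriori}, \eqref{remainder} and \eqref{growth}, the components of the remainders of $g$, evaluated on the orbit of $\tilde g$, are at most $C/k^2$ for $k\geq K$, as long as $y\leq2$ in factor $1$. Here $C$ depends neither on $K$ nor on $\tilde g$. Choose $K$ with $\sum_{k\geq K}C/k^2<\delta$. By induction, $y_k<2-3\delta$ for all $k$ in factor $1$. In case (A) the same holds in factor $2$, and we are done.

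In case (B) put $u_k=w_k-b/\epsilon$ in factor $2$. By \eqref{limits} we may also assume that $|u_K|<\delta$ and $\theta_K>\vartheta/2$. By Lemma \ref{switch}(i), the new term does not increase $|u|$ and does not decrease $\min\{\theta,\vartheta/2\}$. So
\[
|u_k|<2\delta\leq\vartheta/2-\delta<\theta_k\qquad(k\geq K).
\]
By Lemma \ref{switch}(iii), the new term therefore does not increase $y+|u|$. Hence $y_k\leq y_K+|u_K|+2\delta<2-\delta$ for all $k\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Start with a map $g_0$ that has no remainders, with factor $1$ running and factor $2$ idle. It is good, as $y_k=1$ for all $k$. Suppose that $g_{n-1}$ is good, with factor $j$ running and the other factor $j'$ idle. We obtain $g_n$ by the following applications of Lemma \ref{perturb}.
\begin{enumerate}[1.]
\item By (A), give factor $j'$ the data $b=0$, $\vartheta=1$ and a small $\epsilon>0$. By \eqref{growth} and \eqref{limits} there is a time $k_n\geq n$ at which
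\begin{equation}\label{return}
s(x_{k_n})>n,\qquad\text{and}\qquad|w_{k_n}|<1,\quad\theta_{k_n}>1/2\quad\text{in factor }j'.
\end{equation}
\item By (B), make factor $j'$ idle again.
\item By (A), give factor $j'$ small data as in (a) or (b). By \eqref{limits} the orbit enters the corresponding set $U$, so both factors are now running.
\item Using $j'$ as the running factor, arrange by (A) that $\epsilon,\vartheta>0$ in factor $j$, and then make factor $j$ idle by (B).
\end{enumerate}
The roles of the factors are now exchanged. We take all changes so small that the finitely many strict inequalities \eqref{return} obtained so far persist, and that $\|g_n-g_{n-1}\|<2^{-n}$ on the $n$-th set of a compact exhaustion.

Then $g_n$ converges locally uniformly to a holomorphic map $f$. It is a self-map, because $2f-\mathrm{id}$ takes values in the closure of the domain. Its orbit satisfies $1\leq y_k\leq2$, $\theta_k\leq2$ and the weak form of \eqref{return}. So the orbit is not relatively compact, and $f$ has no fixed point. At the times $k_n$, the two coordinates lie alternately in a fixed compact subset of $D_2$ and of $D_1$. In the bounded realisation, $T(f)$ therefore contains points $(p,\xi)$ and $(\xi',p')$ with $p$ and $p'$ interior. Their midpoint is interior.

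To pass to other domains, write $W\prec V$ if the $\mathrm{JB}^*$-triple $W$ is isometric to the range of a contractive linear projection $\Lambda$ on $V$. If $f$ is a map as in the theorem on the ball of $W$, then $f\circ\Lambda$ is such a map on the ball of $V$. Let $M_{p,q}$, $\Sym_n$ and $\Alt_n$ be the Cartan factors of rectangular, symmetric and skew-symmetric matrices. Taking blocks of matrices gives $M_{1,2}\prec M_{p,q}$ for $pq>1$, $M_{p,q}\prec\Alt_n$ for $p+q\leq n$, and $\Sym_2\prec\Sym_n$ for $n\geq2$. The fixed space of an isometric involution is contractively complemented. So each spin factor contains the three-dimensional spin factor $\Sym_2$ in this way. Likewise, the involution of the octonions that fixes the quaternions gives $M_{2,4}\prec M_{1,2}(\mathcal O)$. Finally, $M_{1,2}(\mathcal O)\prec H_3(\mathcal O)$ by a Peirce projection.

Thus every Cartan factor $V$ of dimension greater than one satisfies $M_{1,2}\prec V$ or $\Sym_2\prec V$. As the balls of these two triples are $\mathcal B$ and $\mathcal S$, the theorem follows.
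\end{proof}

We can now state the classification.

\begin{theorem}\label{classification}
Write a bounded symmetric domain as $D=X\times\DD^n$, where $X$ has no factor $\DD$. Suppose that $X$ is not the unit ball of $M_{2,3}$, $\Sym_3$ or $\Alt_5$. Then $D$ has Herv\'e's property if and only if $X$ is a point, a Euclidean ball or a Lie ball.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{positive}, as $\DD$ is a Euclidean ball. By Theorem \ref{negative}, it remains to consider irreducible $X$ other than the Euclidean balls, the Lie balls and the three excluded domains. Since $M_{2,2}$, $\Sym_2$ and $\Alt_4$ are spin factors, the Cartan factor $V_X$ is then $M_{p,q}$ with $2\leq p\leq q$ and $p+q\geq6$, or $\Alt_m$ with $m\geq6$, or $\Sym_m$ with $m\geq4$, or exceptional. In each case $W\prec V_X$, where $W$ is $M_{2,4}$, $M_{3,3}$ or $\Sym_4$. Block diagonal matrices give
\[
M_{1,2}\oplus M_{1,2}\prec M_{2,4},\qquad M_{1,2}\oplus M_{2,1}\prec M_{3,3},\qquad\Sym_2\oplus\Sym_2\prec\Sym_4.
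\]
So the maps constructed in the proof of Theorem \ref{negative} transfer to $D$.
\end{proof}

\end{document}
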